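\documentclass[12pt,oneside,a4paper,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{pbtheo}[equation]{Pull back theorem}
\newtheorem{bundletheo}[equation]{Bundle theorem}
\newtheorem{prtheo}[equation]{Principal bundle theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\V}{\mathfrak{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\from}{\colon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Function spaces of stratified fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
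\maketitle

\begin{abstract}
Baues and Ferrario showed that the admissible maps from a fibre into a
stratified bundle form a stratified bundle again, and that these function
spaces together serve as a principal bundle. We give a short proof of this
principal bundle theorem, under a weaker hypothesis on the structure category.
It rests on an elementary lemma about closed sets meeting every member of a
family of compact sets. Applied to maps defined on two points, the same
argument yields their pull back theorem. We also prove their bundle theorem.

\emph{AMS SC}: 55R55 (Fiberings with singularities); 55R65 (Generalizations of
fiber spaces and bundles); 54C35 (Function spaces); 54B15 (Quotient spaces).
\end{abstract}

\section{Introduction}

A stratified bundle is made by gluing ordinary fibre bundles to one another
along maps which, fibre by fibre, belong to a given category $\V$. The notion is
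due to Baues and Ferrario \cite{BF}, who proved three theorems about it: the
\emph{pull back theorem} \ref{theo:pullback}, the \emph{bundle theorem}
\ref{theo:bundle} and the \emph{principal bundle theorem} \ref{theo:principal}.
They underlie the stratified $K$-theory of \cite{BFK}. The third one says that
the spaces $X^V$ of admissible maps $V\to X$ are stratified bundles from which
$X$ can be recovered. Its difficulty is that $X^V$ is given with the
compact-open topology, while a stratified bundle must carry a quotient
topology. The same difficulty arises for pull-backs, with the product topology.

The only earlier proofs we know are those of \cite{BF}. For function spaces
they introduce a neighbourhood extension property, verify it for a cell by
means of shrinking collars, and carry it through coproducts, push-outs and
limits. For pull-backs they use a separate argument with metrics. Together
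this takes some two dozen auxiliary statements \cite[\S\S7, 9, 10]{BF}.

We replace all of these by proposition \ref{propo:key}, which is proved by one
induction. To separate a map from a set $Z$ of maps, we look for a closed set
which is avoided by that map and is hit by every map in $Z$. Such a set is
obtained by keeping, from each map in $Z$, the points that lie farthest out in
an exhaustion by compact sets (lemma \ref{lemma:transversal}). No collar or
metric enters. The argument therefore applies to attachments of arbitrary
locally compact, second countable Hausdorff spaces, and pull-backs become the
case of maps defined on two points.

Building a neighbourhood stage by stage is the classical method of Milnor's
theorem on products of countable CW-complexes \cite{milnor}; see \cite{lejay}
for a recent form. From \cite{BF} we take the idea of keeping the compact sets
of a compact-open neighbourhood fixed during the induction, and that of
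combining a compact exhaustion with the compactness hypothesis on $\V$. The
formal computation with coends and the radial extension of trivializations
also follow \cite{BF}. No result of \cite{BF} is used.

The paper is arranged as follows. Sections \ref{sec:families} and
\ref{sec:stratified} contain the definitions and the statement of proposition
\ref{propo:key}. The three theorems are treated in sections
\ref{sec:pullback}, \ref{sec:bundle} and \ref{sec:principal}, which are
independent of each other. The proposition is proved in section
\ref{sec:transversals}, and section \ref{sec:examples} gives examples.

\section{Fibre families}
\label{sec:families}

We write \emph{lcs} for ``locally compact, second countable and Hausdorff''.
Sets of continuous maps carry the compact-open topology, and in any such set
$N_{K,U}$ denotes the maps $f$ with $f(K)\subset U$.

A \emph{structure category} is a small category $\V$ with a \emph{fibre
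functor} $F$ from $\V$ to lcs spaces. We usually write $V$ for $F(V)$. An
\emph{$\V$-family}, or $(\V,F)$-family, is a map $X\to\bar X$ in which the
fibre over each point $b$ is identified with $F(X_b)$ for a chosen object
$X_b$. An \emph{$\V$-map} $X\to Y$ is a continuous map which covers a
continuous map $\bar X\to\bar Y$ and is given on each fibre by a morphism of
$\V$. Restrictions $X|U$ and pull-backs of families are families. An
\emph{$\V$-bundle} is a family which, locally on the base, is $\V$-isomorphic
to a product $W\times U\to U$ with $W\in\V$.

The following standard facts will be used; for the first two see
\cite[VI, XII]{dugundji}.
\begin{itemize}
\item[(S1)] If $W$ is locally compact Hausdorff, then $W\times-$ preserves
quotient maps and colimits, and the evaluation $\Map(W,Y)\times W\to Y$ is
continuous.
\item[(S2)] A quotient map remains a quotient map over any open or closed
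subset of its target. A map is a quotient map if it is one over each member
of an open cover of its target.
\item[(S3)] An $\V$-bundle over a disc is trivial \cite[11.6]{steenrod}. (Here
the $\V$-automorphisms of the fibre $W$ are made into a topological group by
the embedding $g\mapsto(g,g^{-1})$ into $\Map(W,W)^2$, as in \cite{arens}.)
\end{itemize}

\begin{lemma}\label{lemma:quotient}
If $M\to B$ is an $\V$-bundle and $q\from B'\to B$ is a quotient map, then
$q^*M\to M$ is a quotient map.
\end{lemma}
\begin{proof}
By (S2) we may suppose that $M$ is a product, and then (S1) applies.
\end{proof}

\section{Stratified bundles}
\label{sec:stratified}

\begin{defi}[\cite{BF}]\label{defi:stratified}
A \emph{stratified space} is a colimit $\bar X=\varinjlim\bar X_i$, where
$\bar X_{-1}=\emptyset$ and, for $i\geq0$, the space
$\bar X_i=\bar X_{i-1}\cup_{\bar h_i}\bar M_i$ is formed from a CW-pair
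$(\bar M_i,\bar A_i)$ and a map $\bar h_i\from\bar A_i\to\bar X_{i-1}$. The
sets $\bar X_i\minus\bar X_{i-1}$ are its \emph{strata}. A family $X$ over
$\bar X$ is an \emph{$\V$-stratified bundle} if the restrictions
$X_i=X|\bar X_i$ satisfy
\[
X_i\cong X_{i-1}\cup_{h_i}M_i,\qquad X=\varinjlim X_i
\]
as families. Here $M_i$ is an $\V$-bundle over $\bar M_i$, termed
\emph{attached bundle}, $A_i=M_i|\bar A_i$, and $h_i\from A_i\to X_{i-1}$ is an
$\V$-map over $\bar h_i$. The push-out is that of topological spaces, with the
fibres of $X_{i-1}$ and of $M_i\minus A_i$. If each $\bar M_i$ is a disjoint
union of $i$-discs with boundary $\bar A_i$, and $M_i$ is a product over each
disc, then $X$ is an \emph{$\V$-complex}.
\end{defi}

In \cite{BF} the $\bar h_i$ are required to be cellular when there are
infinitely many strata. We shall not need this. We put $X_\infty=X$.

\begin{lemma}\label{lemma:recognize}
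Let $X$ be a family over a stratified space $\bar X$. Let $M_i$ be
$\V$-bundles over $\bar M_i$, with $\V$-maps $M_i\to X$ which cover
$\bar M_i\to\bar X$ and are isomorphisms on the fibres outside $\bar A_i$. If
$\coprod_{i\leq n}M_i\to X_n$ is a quotient map for every $n\leq\infty$, then
$X$ is a stratified bundle with attached bundles $M_i$.
\end{lemma}
\begin{proof}
The given quotient maps factor through $X_{n-1}\sqcup M_n\to X_n$ and through
$\coprod_iX_i\to X$, so these are quotient maps too. They make exactly the
identifications of the push-out and of the colimit, with $h_n$ the
restriction of $M_n\to X$ to $A_n$.
\end{proof}

Let $(E_\alpha,\partial E_\alpha)$ be a well-ordered family of pairs of
spaces, with $\partial E_\alpha$ any closed subset of $E_\alpha$. A space $X$ is
\emph{built from} these pairs if
\[
X=\varinjlim_\alpha X_{\leq\alpha},\qquad
X_{\leq\alpha}=X_{<\alpha}\cup_{\partial E_\alpha}E_\alpha,\qquad
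X_{<\alpha}=\varinjlim_{\gamma<\alpha}X_{\leq\gamma}
\]
for some attaching maps $\partial E_\alpha\to X_{<\alpha}$. These stages are
closed subspaces of $X$. The characteristic map
$\chi_\alpha\from E_\alpha\to X$ embeds $E_\alpha\minus\partial E_\alpha$ as
the open subset $X_{\leq\alpha}\minus X_{<\alpha}$ of $X_{\leq\alpha}$.

\begin{lemma}\label{lemma:cells}
A stratified bundle $X$ is built from pairs
$(W_\alpha\times D^n,W_\alpha\times S^{n-1})$, with $W_\alpha\in\V$ and
$n=n(\alpha)$, over a construction of $\bar X$ from the pairs $(D^n,S^{n-1})$.
Each $\chi_\alpha$ is an $\V$-isomorphism over the open cell, and factors
through an $\V$-map to an attached bundle.
\end{lemma}
\begin{proof}
Well-order the cells of $\bar M_i\minus\bar A_i$ by non-decreasing dimension.
By lemma \ref{lemma:quotient}, $M_i$ arises from $A_i$ by attaching, in this
order, the pull-backs of $M_i$ to the characteristic discs. These are trivial
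by (S3). Pushing out along $h_i$, we see that $X_i$ arises from $X_{i-1}$ in the
same way. Now take $i=0,1,\dots$ in turn.
\end{proof}

The next statement contains the whole comparison of topologies. Its proof is
given in section \ref{sec:transversals}.

\begin{propo}\label{propo:key}
Let $X$ be built from pairs $(E_\alpha,\partial E_\alpha)$ with $E_\alpha$ lcs.
Let $V$ be an lcs space and $K_0\subset V$ a non-empty compact set. Suppose that
$\cH\subset\Map(V,X)$ and $\cH_\alpha\subset\Map(V,E_\alpha)$ satisfy:
\begin{itemize}
\item[\rm(a)] the image of each $g\in\cH_\alpha$ lies in $\partial E_\alpha$ or
in $E_\alpha\minus\partial E_\alpha$;
\item[\rm(b)] $\chi_\alpha\cH_\alpha\subset\cH$, and each $f\in\cH$ equals
$\chi_\alpha g$ for some $\alpha$ and some $g\in\cH_\alpha$ with image in
$E_\alpha\minus\partial E_\alpha$;
\item[\rm(c)] $N_{K_0,C}\subset\cH_\alpha$ is compact for every compact
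$C\subset E_\alpha$.
\end{itemize}
Then $\coprod_\alpha\cH_\alpha\to\cH$ is a quotient map.
\end{propo}

\section{The pull back theorem}
\label{sec:pullback}

A map $\bar f\from\bar X\to\bar X'$ of stratified spaces is
\emph{stratum-preserving} if it is induced by maps of pairs
$\bar g_i\from(\bar M_i,\bar A_i)\to(\bar M_i',\bar A_i')$ and sends the $i$-th
stratum into the $i$-th stratum. Thus $\bar g_i^{-1}(\bar A_i')=\bar A_i$. The
following is \cite[4.7]{BF}, where the number of strata is assumed finite.

\begin{pbtheo}\label{theo:pullback}
Let $\bar f\from\bar X\to\bar X'$ be stratum-preserving, and let all $\bar M_i$
and $\bar M_i'$ be locally finite and countable. If $X'$ is an $\V$-stratified
bundle over $\bar X'$, then $X=\bar f^*X'$ is one over $\bar X$.
\end{pbtheo}
\begin{proof}
The space $\bar X\sqcup X'$ is built from the pairs
$(\bar M_i\sqcup M_i',\bar A_i\sqcup A_i')$. These are lcs, because a locally
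finite countable CW-complex is lcs, and so is an $\V$-bundle over it. Take
$V=K_0=\{0,1\}$, and regard the points of
\[
\cH=X\subset\bar X\times X',\qquad
\cH_i=M_i:=\bar g_i^*M_i'\subset\bar M_i\times M_i'
\]
as maps from $V$ to $\bar X\sqcup X'$ and to $\bar M_i\sqcup M_i'$. The
compact-open topology is then the product topology. Conditions (a) and (b) of
proposition \ref{propo:key} hold because $\bar f$ preserves strata, and (c)
holds because $M_i$ is closed in $\bar M_i\times M_i'$. Hence
$\coprod_iM_i\to X$ is a quotient map. The same argument applies to each
$X_n$, and lemma \ref{lemma:recognize} finishes the proof.
\end{proof}

\section{The bundle theorem}
\label{sec:bundle}

The proof of \cite[5.1]{BF} treats the automorphisms of a fibre, with the
compact-open topology, as a topological group. For a general lcs fibre
inversion need not be continuous \cite{dijkstra}, so we use the following
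lemma instead. For an interval $S$ it is a theorem of Crowell \cite{crowell};
arguments of this kind go back to Arens \cite{arens}.

\begin{lemma}\label{lemma:inverse}
Let $S$ be locally connected and $W$, $W'$ lcs. If $g\from S\times W'\to W$ is
continuous and each $g_s=g(s,-)$ is a homeomorphism, then
$(s,y)\mapsto g_s^{-1}(y)$ is continuous.
\end{lemma}
\begin{proof}
Fix $s_0\in S$ and compact neighbourhoods $C$ and $D\subset\inte C$ of a point
$x_0\in W'$. Let $B=C\minus\inte C$. The compact sets $g_{s_0}(D)$ and
$g_{s_0}(B)$ are disjoint, so $g(N\times D)\cap g(N\times B)=\emptyset$ for some
connected neighbourhood $N$ of $s_0$. For $s\in N$ and $x\in D$, the connected
set $g_s^{-1}g(N\times\{x\})$ contains $x$ and misses $B$, hence lies in $C$.
So $g_s^{-1}(y)\in C$ on the neighbourhood $N\times g_{s_0}(D)$ of
$(s_0,g_{s_0}(x_0))$.
\end{proof}

\begin{bundletheo}\label{theo:bundle}
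Let $\V$ be a groupoid. A family over a stratified space is an $\V$-stratified
bundle if and only if it is an $\V$-bundle. In particular $\V$-complexes are
$\V$-bundles, and every $\V$-bundle over a CW-complex is isomorphic to an
$\V$-complex.
\end{bundletheo}
\begin{proof}
If $X$ is a bundle, let $M_i$ be its pull-back to $\bar M_i$ and apply lemmas
\ref{lemma:quotient} and \ref{lemma:recognize}. For the skeletal
stratification of a CW-complex this gives an $\V$-complex, by (S3).

Conversely, let $X$ be stratified, and build it as in lemma \ref{lemma:cells}.
Over the open cell $U_\beta$ of index $\beta$ it is trivial, with fibre
$W=W_\beta$. We extend this trivialization recursively over open sets
$U_\alpha\subset\bar X_{\leq\alpha}$ such that
$U_\alpha\cap\bar X_{\leq\gamma}=U_\gamma$ for $\beta\leq\gamma<\alpha$. By (S1)
and (S2), the union of such a chain of trivializations is again a
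trivialization. So it suffices to extend a trivialization
$t\from X|U\cong W\times U$, with $U$ open in $\bar X_{<\alpha}$, across the
cell $\alpha$. Put
\[
S=\bar\chi_\alpha^{-1}(U)\subset S^{n-1},\qquad
S'=\{rs: s\in S,\ 0<r\leq1\},\qquad U_\alpha=U\cup\bar\chi_\alpha(S').
\]
For $s\in S$ we have $t\chi_\alpha(w,s)=(g_s(w),\bar\chi_\alpha(s))$, where
$g_s$ is an isomorphism since $\V$ is a groupoid. By lemma
\ref{lemma:inverse}, $(w,rs)\mapsto(g_s(w),rs)$ is an $\V$-isomorphism
$W_\alpha\times S'\cong W\times S'$. Together with $t$ it gives
\[
X|U_\alpha=(X|U)\cup_{W_\alpha\times S}(W_\alpha\times S')\cong
(W\times U)\cup_{W\times S}(W\times S')=W\times U_\alpha,
\]
where the two equalities hold by (S1) and (S2).
\end{proof}

\section{The principal bundle theorem}
\label{sec:principal}

In this section $F$ is faithful and, as is implicit in \cite{BF}, the spaces
$F(V)$ are non-empty. Then $W^V=\hom_\V(V,W)$ is a subspace of $\Map(V,W)$,
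and we have functors $F^V\from W\mapsto W^V$. For a family $Y$, let $Y^V$ be the
space of $\V$-maps $V\to Y$, where $V$ is viewed as a family over a point. It
projects to $\bar Y$ with fibres $Y_b^V$. The contravariant functor
$V\mapsto Y^V$ is denoted by $Y^\circ$.

The category $\V$ is \emph{NKC} \cite[6.5]{BF} if each $V\in\V$ has a family
$\mathcal K$ of compact subsets with two properties. First, for every
$\V$-family $Y$, the sets $N_{K,U}$ with $K\in\mathcal K$ and $U\subset Y$ open
form a sub-basis of $Y^V$. Second, every $K\in\mathcal K$ satisfies
\begin{equation}\label{eq:K}
N_{K,C}\subset W^V\text{ is compact for all $W\in\V$ and all compact
$C\subset W$.}
\end{equation}
We need only that each $V$ has \emph{one} compact subset $K$ satisfying
\eqref{eq:K}. This follows from NKC: the family $\mathcal K$ cannot be empty,
since $(V\sqcup V)^V$ is not indiscrete. Enlarging $K$ replaces $N_{K,C}$ by a
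closed subset, so we may take $K\neq\emptyset$. The space $W^V$ is Hausdorff and
second countable, as $\Map(V,W)$ is, and by \eqref{eq:K} it is locally compact.
Hence $F^V$ is a fibre functor.

A \emph{principal stratified bundle diagram} \cite[6.13]{BF} is defined as in
\ref{defi:stratified}, with total spaces replaced by contravariant functors
from $\V$ to spaces over the base. The fibres are the functors $W^\circ$, the
product bundles are the functors $W^\circ\times U$, maps are natural
transformations covering a map of bases, and colimits are formed objectwise.

A fibre functor $G$ on $\V$ is \emph{continuous} if all the maps
$W^V\times G(V)\to G(W)$ are continuous; $F$ itself is continuous by (S1). The
\emph{coend} $P\otimes_\V G$ of a contravariant functor $P$ with $G$ is the
quotient of $\coprod_VP(V)\times G(V)$ by the relations
$(P(\varphi)x,y)\sim(x,G(\varphi)y)$. The next theorem comprises
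\cite[6.12, 6.17]{BF}.

\begin{prtheo}\label{theo:principal}
Suppose that $\V$ is NKC or, more generally, that each object has a compact
subset satisfying \eqref{eq:K}. Let $X$ be an $(\V,F)$-stratified bundle.
\begin{itemize}
\item[\rm(i)] Each $X^V$ is an $(\V,F^V)$-stratified bundle, and $X^\circ$ is
a principal stratified bundle diagram.
\item[\rm(ii)] If $P$ is a principal stratified bundle diagram and $G$ is a
continuous fibre functor, then $P\otimes_\V G$ is an $(\V,G)$-stratified
bundle.
\item[\rm(iii)] Evaluation is an isomorphism $X^\circ\otimes_\V F\cong X$.
\end{itemize}
\end{prtheo}
\begin{proof}
(i) The operation $(-)^V$ commutes with restriction to subsets of the base,
and $(W\times U)^V=W^V\times U$ naturally in $V$. So each $M_i^V$ is a bundle,
and each $M_i^\circ$ is a locally trivial diagram. Build $X$ as in lemma
\ref{lemma:cells}, let $K_0\neq\emptyset$ satisfy \eqref{eq:K}, and put
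\[
\cH=X^V,\qquad\cH_\alpha=(W_\alpha\times D^n)^V=W_\alpha^V\times D^n.
\]
Conditions (a) and (b) of proposition \ref{propo:key} hold because an $\V$-map
on $V$ lands in a single fibre, and $\chi_\alpha$ is an $\V$-isomorphism over
the open cell. The set in (c) is closed in the compact space
$N_{K_0,C'}\times D^n$, where $C'$ is the projection of $C$ to $W_\alpha$. Hence
$\coprod_\alpha\cH_\alpha\to X^V$ is a quotient map. It factors through
$\coprod_iM_i^V\to X^V$, which is therefore a quotient map as well. The same
argument applies to each $X_i$ in place of $X$, so lemma
\ref{lemma:recognize} gives
\[
X_i^V=X_{i-1}^V\cup_{h_i^V}M_i^V,\qquad X^V=\varinjlim X_i^V .
\]
All maps here are natural in $V$. This proves (i).

(ii) The continuous map $\coprod_VW^V\times U\times G(V)\to G(W)\times U$
sending $(\varphi,u,y)$ to $(G(\varphi)y,u)$ respects the relations. It has the
continuous section $(y,u)\mapsto(1_W,u,y)$, and
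$(\varphi,u,y)\sim(1_W,u,G(\varphi)y)$. Thus, naturally in $W$,
\begin{equation}\label{eq:yoneda}
(W^\circ\times U)\otimes_\V G=G(W)\times U.
\end{equation}
By (S2), the functor $-\otimes_\V G$ commutes with restriction to open or
closed subsets of the base, and in particular to points. By \eqref{eq:yoneda}
it therefore takes fibres $W^\circ$ to fibres $G(W)$, and locally trivial
diagrams to $(\V,G)$-bundles. It takes maps to $(\V,G)$-maps, since by the
Yoneda lemma a map $W^\circ\to W'^\circ$ comes from a morphism $W\to W'$.
Finally it preserves colimits, being a coequalizer of sums of the functors
$P\mapsto P(W)\times G(V)$, which do so by (S1). So it takes the push-outs and
the colimit which define $P$ to those required in \ref{defi:stratified}.

(iii) Evaluation $Y^\circ\otimes_\V F\to Y$ is natural in the family $Y$. By
\eqref{eq:yoneda} it is an isomorphism for products, hence for bundles, and so
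for all $M_i$ and $A_i$. By (i) and the preservation of colimits, it is an
isomorphism for each $X_i$, inductively, and then for $X$.
\end{proof}

\begin{remark}
The continuity of $G$ is tacit in \cite[6.17]{BF}, which is applied there to
continuous functors only. It is necessary: the identification
$W^\circ\otimes_\V G=G(W)$ of a single fibre already implies that the maps
$W^V\times G(V)\to G(W)$ are continuous.
\end{remark}

\section{Closed transversals}
\label{sec:transversals}

It remains to prove proposition \ref{propo:key}.

\begin{lemma}\label{lemma:transversal}
Let $\cG$ be a family of non-empty compact subsets of an lcs space $O$. Suppose
that, for each compact $C\subset O$, the union $C^*$ of the members of $\cG$
contained in $C$ is closed. Then some closed subset $R$ of $O$, contained in
$\bigcup\cG$, meets every member of $\cG$.
\end{lemma}
\begin{proof}
Choose compact sets $\emptyset=C_0\subset C_1\subset\cdots$ whose interiors
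cover $O$, and put
\[
R=\bigcup_{k\geq1}\,(C_k^*\minus\inte C_{k-1}).
\]
This is a locally finite union of closed sets, hence closed. Given
$\Gamma\in\cG$, take the least $k$ with $\Gamma\subset C_k$. Any point of
$\Gamma\minus C_{k-1}$ lies in $R$.
\end{proof}

\begin{proof}[Proof of proposition \ref{propo:key}]
The map is continuous, and it is onto by (b). Let $Z\subset\cH$ have closed
pre-images $Z_\alpha\subset\cH_\alpha$, and let $f_0\in\cH\minus Z$. We must
find a neighbourhood of $f_0$ disjoint from $Z$.

Write $f_0=\chi_\beta g_0$ as in (b), and put
$U_0=E_\beta\minus\partial E_\beta$. Since $Z_\beta$ is closed, there are
compact sets $K_1,\dots,K_l\subset V$ and open sets $U_1,\dots,U_l\subset U_0$
such that $\bigcap_{j=0}^lN_{K_j,U_j}$ contains $g_0$ and is disjoint from
$Z_\beta$. Let $L=\{0,\dots,l\}$ be discrete. For any map $f\from V\to Y$ put
\[
\Gamma(f)=\bigcup_{j\in L}\{j\}\times f(K_j)\subset L\times Y,
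\]
and write $\chi_\alpha$ also for $1_L\times\chi_\alpha$. If
$T\subset L\times X$ is closed, then $\{f\in\cH:\Gamma(f)\cap T=\emptyset\}$ is
open, by the definition of the compact-open topology. So it is enough to find a
closed $T$ which misses $\Gamma(f_0)$ and meets $\Gamma(f)$ for all $f\in Z$.

We construct closed sets $T_\alpha\subset L\times X_{\leq\alpha}$ for
$\alpha\geq\beta$, each restricting to the earlier ones, such that
\begin{equation}\label{eq:hit}
T_\alpha\text{ meets }\Gamma(f)\text{ for every $f\in Z$ with }
f(V)\subset X_{\leq\alpha}.
\end{equation}
Let $T_\beta$ be the complement of $\bigcup_j\{j\}\times\chi_\beta(U_j)$. It
misses $\Gamma(f_0)$. If $f\in\cH$ maps into $X_{\leq\beta}$ and $\Gamma(f)$
misses $T_\beta$, then (b) and $K_0\neq\emptyset$ give $f=\chi_\beta g$ with
$g\in\bigcap_jN_{K_j,U_j}$, so $f\notin Z$. Thus \eqref{eq:hit} holds for
$\beta$.

Now let $\alpha>\beta$. The union $T'$ of the earlier sets is closed in
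$L\times X_{<\alpha}$. It meets $\Gamma(f)$ for every $f\in Z$ mapping into
$X_{<\alpha}$, since by (b) such an $f$ maps into a single earlier stage. Put
\[
S=\chi_\alpha^{-1}(T'),\qquad O=(L\times E_\alpha)\minus S,\qquad
\cG=\{\Gamma(g):g\in Z_\alpha,\ \Gamma(g)\subset O\}.
\]
The set $S$ is closed in $L\times\partial E_\alpha$, so $O$ is lcs. No member
$\Gamma(g)$ of $\cG$ meets $L\times\partial E_\alpha$: otherwise, by (a),
$\chi_\alpha g\in Z$ would map into $X_{<\alpha}$, and $\Gamma(g)$ would meet
$S$. For compact $C\subset O$, the set $\{g\in Z_\alpha:\Gamma(g)\subset C\}$ is
closed in $\cH_\alpha$, and hence compact by (c). Since evaluation is
continuous, $C^*$ is compact. So lemma \ref{lemma:transversal} provides a set
$R$, closed in $O$ and disjoint from $L\times\partial E_\alpha$, which meets
every member of $\cG$. Put
\[
T_\alpha=T'\cup\chi_\alpha(R).
\]
This set restricts to $T'$ on $L\times X_{<\alpha}$, and its pre-image in
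$L\times E_\alpha$ is the closed set $S\cup R$. Hence it is closed. If $f\in Z$
maps into $X_{\leq\alpha}$ but not into $X_{<\alpha}$, then $f=\chi_\alpha g$
with $g\in Z_\alpha$ by (b), and $\Gamma(g)$ meets $S$ or $R$. This proves
\eqref{eq:hit}.

The union $T$ of all the $T_\alpha$ is closed and misses $\Gamma(f_0)$. By (b)
and \eqref{eq:hit} it meets $\Gamma(f)$ for all $f\in Z$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
If all the spaces $W^V$ are compact, as for the orbit category of a compact Lie
group, then any point $K$ satisfies \eqref{eq:K}. If $\V$ is a closed
subcategory of the finite dimensional real vector spaces, let $K$ be a basis of
$V$. Then $N_{K,C}$ is a closed subset of $C^{\dim V}$, so \eqref{eq:K} holds.
Thus theorem \ref{theo:principal} applies to stratified vector bundles
directly, without the verification of NKC in \cite[\S4]{BFK}.
\end{example}

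\begin{example}
The hypothesis of theorem \ref{theo:principal} is strictly weaker than NKC. Let
$\V$ have the objects $V=\{0,1\}$ and $\R$, and as morphisms the identities and
all maps $V\to\R$. Any point of $\R$ satisfies \eqref{eq:K}, and the only subset
of $V$ which does so is $V$ itself. But the sets $N_{V,U}=U\times U$ do not
separate $(0,1)$ from $(1,0)$ in $\R^V$, so they do not form a sub-basis.
\end{example}

\end{document}
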